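\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complete expansions for exponential functionals]
{Complete asymptotic expansions for exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_t(\xi)=\int_0^te^{-\xi_s}\ud s$ be the exponential functional of a L\'evy process whose Laplace exponent attains its minimum inside its domain. Palau, Pardo and Smadi found five regimes for the leading term of $\E[F(I_t(\xi))]$ as $t\to\infty$. We obtain the expansion to all orders in each regime, and we determine exactly when it exists. The negative moments of $I_t(\xi)$ have complete expansions if and only if $\xi$ lives on a lattice or satisfies a weak Diophantine condition. In the critical and subcritical regimes, the law of $I_t(\xi)$ has an expansion in weighted total variation with exponentially small error if and only if $\xi$ lives on a lattice or satisfies Cram\'er's condition. In that case $F$ only needs to be measurable. The results are applied to branching processes and diffusions in a L\'evy random environment.
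\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\xi=(\xi_t,t\ge0)$ be a real-valued L\'evy process, started at the origin and not identically zero, with Gaussian coefficient $\rho$ and L\'evy measure $\Pi$. Its Laplace exponent $\psi(\lambda)=\log\E[e^{\lambda\xi_1}]$ is finite on an interval with end points $\theta^-\le0\le\theta^+$, and extends holomorphically to the strip $\theta^-<\Re\lambda<\theta^+$. We study the exponential functional
\[
I_t=I_t(\xi):=\int_0^te^{-\xi_s}\,\ud s
\]
through the behaviour for large $t$ of
\[
\cE_F(t):=\E\big[F(I_t)\big].
\]
The survival probability of a stable branching process in a L\'evy environment has this form, and so does the tail of the maximum of a diffusion in a L\'evy potential.

For $F$ with polynomial decay, and under exponential moment conditions, Palau, Pardo and Smadi \cite{PPS} showed that $\cE_F(t)$ is equivalent to a constant multiple of one of
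\[
1,\qquad t^{-1/2},\qquad e^{t\psi(p)},\qquad t^{-1/2}e^{t\psi(p)},\qquad t^{-3/2}e^{t\psi(\tau)}.
\]
Here $p$ is the decay exponent of $F$ and $\tau$ is the point where $\psi$ is minimal. Li and Xu \cite{LX} found the same regimes independently and identified the constants. Later work weakened the assumptions. Patie and Savov \cite{PS} treated oscillating processes under Spitzer's condition, Xu \cite{Xu1} and Minchev and Savov \cite{MS} treated regularly varying tails, and Xu \cite{Xu2} treated random walks. A survey is given in \cite{MS2}.

These results concern the leading term. Further terms are available in special cases. For Brownian motion with drift they can be read from the spectral decomposition \cite{CMY,Lin}, and for subordinators there is the series of Barker and Savov \cite{BS}. For the related problem of a random walk killed on a half-line, expansions go back to Borovkov \cite{Bo}, and recent ones are due to Denisov, Tarasov and Wachtel \cite{DTW} and Tarasov \cite{Ta}. We know of no result giving even a second term of $\cE_F(t)$ in the five regimes for a general L\'evy process. Our aim is to give all the terms, and to decide for which processes they exist.

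We assume throughout that
\begin{equation}\label{standing}
\theta^+>0\qquad\text{and}\qquad\psi'(\tau)=0\ \text{ for some }\tau\in(\theta^-,\theta^+).
\end{equation}
The sign of $\tau$ is opposite to that of $\psi'(0+)$. We write $\P^{(\lambda)}$ for the Esscher transform, whose density up to time $t$ is $e^{\lambda\xi_t-t\psi(\lambda)}$, and we put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

We say that a function $\cE$ has a \emph{complete expansion} if there are a finite set $\Lambda\subset(\theta^-,\theta^+)\setminus\{\tau\}$ and constants $a_\lambda$, $c_n$ such that, for every $N\ge0$,
\begin{equation}\label{expansion}
\cE(t)=\sum_{\lambda\in\Lambda}a_\lambda e^{t\psi(\lambda)}
+e^{t\psi(\tau)}\Big(\sum_{n<N}\frac{c_n}{t^{n+1/2}}+r_N(t)\Big),
\qquad r_N(t)=O(t^{-N-1/2}).
\end{equation}
The expansion is \emph{exponentially accurate} if there is $C$ such that
\[
|r_N(t)|\le C^{N+1}N!\,t^{-N-1/2}\qquad\text{for all }N\ge0,\ t\ge2.
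\]
Taking $N=\lfloor t/C\rfloor$ then makes $r_N(t)$ exponentially small.

Whether \eqref{expansion} holds turns out to be an arithmetic question about
\[
D(u):=\psi(\tau)-\Re\psi(\tau+iu)=\frac{\rho^2u^2}{2}+\int_\R(1-\cos ux)e^{\tau x}\,\Pi(\ud x).
\]
Consider the following conditions.
\begin{itemize}
\item[({\bf C})] $\liminf_{u\to\infty}D(u)>0$.
\item[({\bf D})] $\liminf_{u\to\infty}u^{-1}\log D(u)\ge0$.
\item[({\bf L})] $\xi$ is a compound Poisson process with values in $b\Z$ for some $b>0$.
\end{itemize}
The first is Cram\'er's condition. It holds when $\rho\neq0$ or $\Pi$ has an absolutely continuous part. The second is much weaker, since it only forbids $D$ to become exponentially small.

\begin{theorem}\label{moments}
Let $0<p<\theta^++1$.
\begin{enumerate}
\item[i)] If {\rm({\bf D})} or {\rm({\bf L})} holds, then $\E[I_t^{-p}]$ has a complete expansion with
\[
\Lambda=\{p+k:\ k\in\N_0,\ p+k<\tau\}\cup\{-k:\ k\in\N_0,\ -k>\tau\}.
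\]
It is exponentially accurate under {\rm({\bf C})} or {\rm({\bf L})}. We have $c_0=0$ unless $\tau\in p+\N_0$ or $\tau\in-\N_0$, and for $p+k<\tau$,
\begin{equation}\label{discrete}
a_{p+k}=\E^{(p+k)}\big[I_\infty(-\xi)^{-p-k}\big]\prod_{l=0}^{k-1}\frac{p+l}{\psi(p+l)-\psi(p+k)}.
\end{equation}
\item[ii)] Conversely, suppose that $\E[I_t^{-p}]$ has a complete expansion for one value of $p$ with $p\notin\Z$ and $p-2\tau\notin\frac12+\Z$. Then {\rm({\bf D})} or {\rm({\bf L})} holds.
\end{enumerate}
\end{theorem}

All the coefficients are given in terms of $\psi$ by \eqref{M} and \eqref{coeff} below. Some values of $p$ must be left out in ii). Indeed, if $\xi$ is symmetric with infinite L\'evy measure, then $\E[I_t^{-1/2}]=t^{-1/2}$ whether or not ({\bf D}) holds, see \cite{PSS}.

Our second result expands the law of $I_t$ itself, which may have atoms.

\begin{theorem}\label{law}
Assume that $\psi'(0+)\le0$. The following are equivalent.
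\begin{enumerate}
\item[i)] {\rm({\bf C})} or {\rm({\bf L})} holds.
\item[ii)] There are functions $\nu_0,\nu_1,\dots$ on $(0,\infty)$ and, for each $a\in(\tau,\theta^++1)$, a constant $C$ such that for all $N\ge0$ and $t\ge2$,
\begin{equation}\label{TV}
\int_0^\infty x^{-a}\,\Big|e^{-t\psi(\tau)}\P(I_t\in\ud x)-\sum_{n<N}\frac{\nu_n(x)}{t^{n+1/2}}\,\ud x\Big|\le\frac{C^{N+1}N!}{t^{N+1/2}}.
\end{equation}
\end{enumerate}
In this case, if $\tau=0$ then $\nu_0$ is non-negative and non-trivial. If $\tau>0$ then $\nu_0=0$, and $\nu_1$ is non-negative and non-trivial.
\end{theorem}

As an illustration, let $\rho=0$ and let $\Pi$ consist of two atoms, at $-1$ and at an irrational $\alpha>0$. Write $\|x\|$ for the distance from $x$ to $\Z$. Then $D(2\pi u)$ is comparable to $\|u\|^2+\|\alpha u\|^2$. Thus ({\bf C}) always fails, and ({\bf D}) holds exactly when $\log\|n\alpha\|=o(n)$. The moments therefore have complete expansions for almost every $\alpha$, and for every algebraic $\alpha$, but not for a residual set of $\alpha$.

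We now return to $\cE_F$. We consider Borel functions on $(0,\infty)$ of the form
\begin{equation}\label{class}
F(x)=\sum_{i=1}^{\ell}\mathbf k_i\,x^{-p_i}+F_0(x),\qquad|F_0(x)|\le C\big(|x|^{-a}+|x|^{-b}\big),
\end{equation}
where $\ell\ge0$, $\mathbf k_i\neq0$ and $0<p_1<\dots<p_\ell\le\tau<a\le b<\theta^++1$. In particular $\ell=0$ when $\tau\le0$. We require one of the following.
\begin{itemize}
\item[({\bf H1})] ({\bf C}) or ({\bf L}) holds. If $\tau<0$, we also ask that $F$ be smooth and that each $(x\frac{\ud}{\ud x})^kF$ satisfy a bound as in \eqref{class}.
\item[({\bf H2})] ({\bf D}) holds, and $F_0$ extends holomorphically to a sector $|\arg x|<\phi$ on which the bound in \eqref{class} persists.
\end{itemize}

\begin{theorem}\label{regimes}
Under {\rm({\bf H1})} or {\rm({\bf H2})} the function $\cE_F$ has a complete expansion, which is exponentially accurate under {\rm({\bf H1})}. Its form in the five regimes is as follows.
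\begin{enumerate}
\item[i)] If $\psi'(0+)>0$, then $\Lambda=\Z\cap(\tau,0]$, $a_0=\cE_F(\infty)$, and $c_0=0$ unless $\tau\in\Z$.
\item[ii)] If $\psi'(0+)=0$, then $\Lambda=\emptyset$, so that $\cE_F(t)$ is expanded in the powers $t^{-1/2},t^{-3/2},\dots$
\item[iii)] Suppose that $\psi'(0+)<0$.
\begin{enumerate}
\item[a)] If $\ell\ge1$ and $\psi'(p_1)<0$, then $\Lambda$ consists of the numbers $p_i+k<\tau$ with $k\in\N_0$. Moreover $a_{p_1}=\mathbf k_1\E^{(p_1)}[I_\infty(-\xi)^{-p_1}]$, and $c_0=0$ unless $\tau\in p_i+\N_0$ for some $i$.
\item[b)] If $\ell=1$ and $\psi'(p_1)=0$, then $\Lambda=\emptyset$, and $c_0$ is $\mathbf k_1$ times the corresponding coefficient of $\E[I_t^{-\tau}]$.
\item[c)] If $\ell=0$, then $\Lambda=\emptyset$ and $c_0=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let us compare this with \cite[Theorem 2]{PPS}. In ii) and iii), hypothesis ({\bf H1}) asks for no continuity or monotonicity of $F$, and the condition $\tau+p<\theta^+$ has disappeared. The form \eqref{class} covers the non-negative functions in the class (A2) of \cite{PPS}. It also covers the class (A1) when its exponents satisfy $p+\varsigma>\tau$. Otherwise (A1) specifies $F$ only up to $O(x^{-p-\varsigma})$, and Theorem \ref{moments} evaluates the resulting uncertainty. The functions $x^{-p}$, $e^{-x}$, $1-e^{-x^{-p}}$ and $1/(1+x)$ are all allowed in ({\bf H2}). By Theorem \ref{moments} ii), the arithmetic hypothesis cannot be removed.

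Some smoothness is needed in regime i). Take unit drift and standard Gaussian jumps at a small rate $\lambda$, so that $\psi(\tau)<-\lambda$, and let $F$ be the indicator of $\{1-e^{-n}:n\in\N\}$. Then $\cE_F(t)=e^{-\lambda t}\mathbf 1_{\{t\in\N\}}$, which has no complete expansion.

We do not treat the case where $\psi$ has no minimum inside its domain. In regime i), assumption \eqref{standing} is thus an addition to \cite{PPS}, where no rate of convergence is sought. Nor do we determine the exact condition under which \eqref{expansion} holds for all Borel $F$ without exponential accuracy.

Like \cite{PS,MS}, we start from the Mellin transform of the functional at an exponential time. We rewrite it as a Cauchy-type integral of $\log(q-\psi)$, which is a classical device for difference equations. A local factorisation, in the spirit of \cite{Bo}, then exhibits a square-root singularity at $q=\psi(\tau)$. Further singularities are produced by the near-zeros of $D$, with a weight $e^{-2\pi|u|}$, and this explains ({\bf D}). Diophantine conditions of polynomial type play a similar role in Edgeworth expansions \cite{Br}. To pass from smooth to measurable $F$ we combine a splitting argument, as in \cite{Nu}, with the two-constants theorem.

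Section 2 contains two applications and Section 3 the proofs. The Appendix states the formula of Patie and Savov and proves a lemma on exponentially accurate expansions.

\section{Applications}

\subsection{Stable branching processes in a L\'evy environment}
Let $Z$ be the continuous state branching process with mechanism $c_\beta\lambda^{1+\beta}$, $\beta\in(0,1]$, in the environment described by a L\'evy process $K$, as in \cite[Section 2.1]{PPS}. Its survival probability is
\[
\P_z(Z_t>0)=\E\Big[1-\exp\big\{-z\big(\beta c_\beta I_t(\beta K)\big)^{-1/\beta}\big\}\Big].
\]
Assume that the Laplace exponent $\psi_K$ of $K$ satisfies \eqref{standing}, with minimum at $\tau_K$.

\begin{proposition}
If $K$ satisfies {\rm({\bf D})} or {\rm({\bf L})}, then for all $z>0$ and $N\ge0$,
\[
\P_z(Z_t>0)=\sum_\lambda a_\lambda(z)e^{t\psi_K(\lambda)}+e^{t\psi_K(\tau_K)}\Big(\sum_{n<N}\frac{c_n(z)}{t^{n+1/2}}+O(t^{-N-1/2})\Big).
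\]
Here $\lambda$ runs over the numbers $j+k\beta<\tau_K$ and $-k\beta>\tau_K$, with $j\in\N$ and $k\in\N_0$. The expansion is exponentially accurate under {\rm({\bf C})} or {\rm({\bf L})}.
\end{proposition}

\begin{proof}
The function $F(x)=1-\exp\{-z(\beta c_\beta x)^{-1/\beta}\}$ is bounded and holomorphic for $|\arg x|<\beta\pi/2$, and is a power series in $x^{-1/\beta}$. Apply Theorem \ref{regimes} to $\xi=\beta K$ with $p_j=j/\beta$. The bounds on derivatives in ({\bf H1}) follow from Cauchy's estimates.
\end{proof}

\subsection{Diffusions in a L\'evy potential}
Let $X$ be the diffusion of \cite[Section 2.3]{PPS}. Its potential is built from $\xi$ on the positive half-line, and from an independent L\'evy process $\eta$ drifting to $+\infty$ on the negative half-line. With $\tilde I=I_\infty(\eta)$, one has $\P(\max_sX(s)>t)=\E[\tilde I/(\tilde I+I_t(\xi))]$.

\begin{proposition}
Suppose that $\xi$ satisfies {\rm({\bf D})} or {\rm({\bf L})}. If $\tau\ge0$, suppose also that $\E[\tilde I^{\,a}]<\infty$ for some $a>\tau$. Then $\P(\max_sX(s)>t)$ has a complete expansion with $\Lambda=\Z\cap\big((0,\tau)\cup(\tau,0]\big)$. It is exponentially accurate under {\rm({\bf C})} or {\rm({\bf L})}.
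\end{proposition}

\begin{proof}
The function $F(x)=\E[\tilde I/(\tilde I+x)]$ is bounded and holomorphic for $\Re x>0$, which settles the case $\tau<0$. For $\Re y\ge0$ and $n\le a\le n+1$,
\[
\Big|\frac y{1+y}-\sum_{k=1}^n(-1)^{k-1}y^k\Big|=\frac{|y|^{n+1}}{|1+y|}\le|y|^a.
\]
If $\tau\ge0$, take $y=\tilde I/x$, $n=\lfloor\tau\rfloor$ and $a$ close to $\tau$. This gives \eqref{class} in the half-plane, with $p_k=k$.
\end{proof}

\section{Proofs of Theorems \ref{moments}, \ref{law} and \ref{regimes}}

We use the notation
\[
q_0=\psi(\tau),\quad\sigma^2=\psi''(\tau),\quad\Psi(u)=\psi(\tau+iu),\quad\Pi_\tau(\ud x)=e^{\tau x}\Pi(\ud x),\quad m_z(t)=\E[I_t^{-z}].
\]
The variable $z$ lies in $\mathcal Z=\{\theta^-<\Re z<\theta^++1\}$, and $v=\Im z$. Recall that $\Re\psi(s)\le\psi(\Re s)$, and that $\psi(s)=O(1+|s|^2)$ in closed substrips of its domain. Constants may change from line to line.

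\subsection{The Laplace transform of the moments}

\begin{lemma}\label{finite}
The moment $m_z(t)$ is finite, continuous in $t>0$ and holomorphic in $z\in\mathcal Z$. For $0<p<\theta^+$ we have $m_p'=\psi(p)m_p-p\,m_{p+1}$.
\end{lemma}

\begin{proof}
For $a\in(\theta^-,\theta^+)$, Doob's inequality gives $m_a(t)\le t^{-a}\E[\sup_{s\le t}e^{a\xi_s}]<\infty$. By time reversal, $I_t(\xi)$ has the law of $e^{-\xi_t}I_t(-\xi)$. Hence, as in \cite{PPS},
\begin{equation}\label{reversal}
e^{-t\psi(p)}m_p(t)=\E^{(p)}[I_t(-\xi)^{-p}],\qquad e^{-t\psi(p)}m_{p+1}(t)=\E^{(p)}[e^{\xi_t}I_t(-\xi)^{-p-1}].
\end{equation}
By Tonelli's theorem,
\[
e^{-s\psi(p)}m_p(s)-e^{-t\psi(p)}m_p(t)=p\int_s^te^{-u\psi(p)}m_{p+1}(u)\,\ud u,\qquad0<s<t.
\]
As $m_{p+1}$ is non-increasing, it is finite. The rest follows from Jensen's inequality and dominated convergence.
\end{proof}

\begin{lemma}\label{lemD}
The function $\sqrt D$ is even and subadditive. For $j\ge1$, $y>0$ and any interval $J$ of length one,
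\[
\int_J\log^+\frac1{D(u)}\,\ud u\le C,\qquad\int_J\frac{\ud u}{(y+D(u))^j}\le C_j\big(y+\min_JD\big)^{1/2-j}.
\]
If $D$ has a positive zero, then its zeros form a lattice $\varpi\Z$, and $\psi(s+i\varpi)=\psi(s)+i\omega$ for some real $\omega$. Condition {\rm({\bf L})} means that this occurs with $\omega=0$.
\end{lemma}

\begin{proof}
We have $2D(u)=\rho^2u^2+\int|e^{iux}-1|^2\Pi_\tau(\ud x)$, so subadditivity is Minkowski's inequality. Choose $x_0,c>0$ such that $D(x)\ge cx^2$ for $|x|\le x_0$. If $D(u),D(u')\le y$ and $|u-u'|\le x_0$, then $c(u-u')^2\le4y$. So $\{u\in J:D(u)\le y\}$ has measure at most $C\sqrt y$, and both bounds follow by integrating over level sets. Finally, $D(\varpi)=0$ exactly when $\xi$ is the sum of a drift and a compound Poisson process on $(2\pi/\varpi)\Z$. In that case $\omega$ is $\varpi$ times the drift.
\end{proof}

Introduce the kernel
\[
G_z(s)=\pi\cot\pi s-\pi\cot\pi(s-z)=\frac{\pi\sin\pi z}{\sin\pi s\,\sin\pi(z-s)}.
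\]
It has period one and decays exponentially as $|\Im s|\to\infty$. For $z\notin\Z$, its residue is $1$ on $\Z$ and $-1$ on $z+\Z$. Let $c\in(\theta^-,\theta^+)$ be such that $c\notin\Z$ and $\Re z-c\notin\Z$. For $\Re q>\psi(c)$ we set
\begin{equation}\label{M}
M(q,z)=\Gamma(1-z)\,R_c(q,z)\exp\Big\{-\frac1{2\pi i}\int_{c+i\R}\log\big(q-\psi(s)\big)G_z(s)\,\ud s\Big\},
\end{equation}
where the logarithm is the principal one and, with products over integers $k$,
\[
R_c(q,z)=\frac{\prod_{1\le k<c}(q-\psi(k))\ \prod_{1\le k<\Re z-c}(q-\psi(z-k))}{\prod_{c<k\le0}(q-\psi(k))\ \prod_{0\le k<c-\Re z}(q-\psi(z+k))}.
\]
When $c$ crosses a pole of $G_z$, the change in $R_c$ compensates the residue. So $M$ does not depend on $c$. For $\Re q$ large it is meromorphic in $z\in\mathcal Z$, with simple poles on $\N$. For $n\in\N$ we define $M(q,n)$ as the constant term of the Laurent series at $z=n$.

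\begin{proposition}\label{laplace}
For $z\in\mathcal Z$, the function $M(\cdot,z)$ is the Laplace transform of a distribution $S_z$ on $\R$, carried by $[0,\infty)$, which coincides with $m_z$ on $(0,\infty)$. It depends holomorphically on $z\in\mathcal Z\setminus\N$.
\end{proposition}

\begin{proof}
Let first $0<c<\Re z<1$ and $q>\max(0,\psi(c))$, so that $R_c=1$. We use Theorem \ref{PS} of the Appendix. If $f$ is holomorphic with polynomial growth on $c\le\Re s\le c+1$, the periodicity of $G_z$ gives
\begin{equation}\label{residue}
\frac1{2\pi i}\int_{c+i\R}\big(f(s+1)-f(s)\big)G_z(s)\,\ud s=f(1)-f(z).
\end{equation}
With $f=\log W_-$ we see that $\log\phi_-(s)$ contributes $-\log W_-(z)$ to this integral.

The function $\log(q-\psi(s))-\log\phi_-(s)$ continues $\log\phi_+(-s)$ holomorphically across the imaginary axis, up to $\Re s=c$. To integrate it against $G_z$, move the line to $c'\in(\Re z-1,0)$, which produces the residue $\log\phi_+(0)$. On the new line apply \eqref{residue} to $f(s)=-\log W_+(1-s)$, the right-hand side being now $f(0)-f(z)=\log W_+(1-z)$. Altogether
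\[
M(q,z)=\frac{\Gamma(1-z)W_-(z)}{\phi_+(0)W_+(1-z)}=\int_0^\infty e^{-qt}m_z(t)\,\ud t.
\]
This extends analytically to complex $q$ with large real part.

Locally uniformly in $z\in\mathcal Z\setminus\N$, formula \eqref{M} shows that $M$ is holomorphic and polynomially bounded in a right half-plane of $q$. It is therefore the Laplace transform of a distribution $S_z$ carried by $[0,\infty)$, which is holomorphic in $z$. For $\chi\in C_c^\infty(0,\infty)$, the identity $\langle S_z,\chi\rangle=\int m_z\chi$ holds for $0<\Re z<1$, hence on $\mathcal Z\setminus\N$. Averaging over a small circle gives the case $z\in\N$.
\end{proof}

\subsection{The singularity at the minimum}
A closed vertical strip in $\{\tau<\Re z<\theta^++1\}$ is called \emph{admissible} if it meets neither $\Z$ nor $\tau+\Z$. In this subsection and the next, $z$ is either a fixed real number in $(0,\theta^++1)$ or ranges over an admissible strip, on which all constants are uniform. We write $\Lambda(z)$ for the set of Theorem \ref{moments} i). In an admissible strip it reduces to $\Z\cap(\tau,0]$.

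Put $q=q_0+\kappa^2$ and
\[
\Omega_\delta=\{\Re\kappa>0,\ \Re\kappa^2>-\delta\}\cup\{|\kappa|^2<\delta\}.
\]
The sector $\Omega_0$ corresponds to the half-plane $\Re q>q_0$.

Fix $c<\tau$ so close to $\tau$ that $G_z$ has no pole in $|\Re s-\tau|\le2(\tau-c)$, except possibly $\tau$. Since $\cot\pi s=-i\operatorname{sgn}(\Im s)+O(e^{-2\pi|\Im s|})$ away from $\Z$, we have
\begin{equation}\label{G}
G_z(s)=-2\pi i\operatorname{sgn}(v)\mathbf 1_{\{\Im s\text{ between $0$ and }v\}}+O\big(e^{-2\pi|\Im s|}+e^{-2\pi|\Im s-v|}\big)
\end{equation}
for $|\Re s-\tau|\le\tau-c$, outside any neighbourhood of $\tau$.

Let $w$ be the holomorphic function near $0$ with
\[
\psi(w(\zeta))=q_0+\zeta^2,\qquad w(0)=\tau,\qquad w'(0)=\sqrt2/\sigma,
\]
and let $g(\zeta)=G_z(w(\zeta))w'(\zeta)$. For a small $r>0$, denote by $\cC_-$ and $\cC_+$ the left and right semicircles from $-ir$ to $ir$. Let $\cC$ consist of the two horizontal segments joining $w(\pm ir)$ to the line $\Re s=\tau$, and of the two half-lines of this line beyond them, oriented upwards. The segments have length $O(r^2)$, so $\Re\psi\le q_0-r^2/2$ on them. On the half-lines, $\Re\psi=q_0-D$. Define
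\begin{align*}
H_0(\kappa)&=-\frac1{2\pi i}\int_{\cC_-}\log(\kappa-\zeta)g(\zeta)\,\ud\zeta-\frac1{2\pi i}\int_{\cC_+}\log(\kappa+\zeta)g(\zeta)\,\ud\zeta,\\
H_1(q)&=-\frac1{2\pi i}\int_{\cC}\log\big(q-\psi(s)\big)G_z(s)\,\ud s.
\end{align*}
The function $H_1$ is holomorphic for $\Re q>q_0$. The function $H_0$ is holomorphic on $\{\Re\kappa>0\}\cup\{|\kappa|<r\}$. On $\Omega_\delta$ with $\delta\le r^2/4$ it satisfies
\begin{equation}\label{H0}
|H_0|\le C\log(2+|\kappa|),\qquad|\partial_\kappa^jH_0|\le C_j(1+|\kappa|)^{-j},\quad j\ge1.
\end{equation}

Suppose that $z\notin\Z$ and that $\kappa$ is real and large. In \eqref{M}, deform the line into $\cC\cup w(\cC_-)$. On the arc we have $\log(q-\psi)=\log(\kappa-\zeta)+\log(\kappa+\zeta)$. Move the integral of the second term from $\cC_-$ to $\cC_+$. The residue of $g$ at $0$ is $\iota=\mathbf 1_{\{\tau\in\Z\}}-\mathbf 1_{\{z-\tau\in\Z\}}$, so we obtain
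\begin{equation}\label{factor}
M(q,z)=\Gamma(1-z)\,R_c(q,z)\,\kappa^\iota\exp\{H_0(\kappa)+H_1(q)\}.
\end{equation}
By analytic continuation this holds on $\Omega_0$, whatever the arithmetic of $\xi$.

Next, on $\Omega_0$ we have $|\arg(q-\Psi(u))|\le\pi/2$ and $|q-\Psi(u)|\ge D(u)$. The first term of \eqref{G} contributes to $\Re H_1$ only through the argument. The second term is controlled by Lemma \ref{lemD}. Hence
\begin{equation}\label{H1}
\Re H_1\le\frac\pi2|v|+C\log(2+|q|+|v|),\qquad|H_1|\le C\log(2+|q|)\ \text{ if $z$ is real}.
\end{equation}
The term $\pi|v|/2$ is exactly compensated by $|\Gamma(1-z)|\le C(1+|v|)^Ke^{-\pi|v|/2}$.

\begin{proposition}\label{bounds}
Assume {\rm({\bf D})} or {\rm({\bf L})}.
\begin{enumerate}
\item[i)] In $\Re q>q_0$, the only singularities of $M$ are at most simple poles at $\psi(\lambda)$, $\lambda\in\Lambda(z)$. There is $K$ such that for all $j\ge0$ and $\eps>0$, on $\Omega_0$,
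\begin{align}
|\partial_\kappa^j(\kappa M)|&\le Ce^{\eps|v|}&&\text{near }\kappa=0,\label{near}\\
|\partial_q^jM|&\le Ce^{\eps|v|}(1+|q|)^{K-j}&&\text{away from $q_0$ and the poles}.\label{far}
\end{align}
Moreover, $\kappa M\to0$ as $\kappa\to0$ unless $\tau\in z+\N_0$ or $\tau\in-\N_0$.
\item[ii)] Under {\rm({\bf C})} or {\rm({\bf L})} there is $\delta>0$ such that $\kappa M$ extends to $\Omega_\delta$ with no new singularity. The bounds \eqref{near} and \eqref{far} hold there with $e^{\eps|v|}$ replaced by $(1+|v|)^{K_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Until Step 4 we suppose that $z\notin\Z$.

\emph{Step 1: the rational factor.} The poles of $R_c$ in $\Re q>q_0$ are the points $\psi(\lambda)$, $\lambda\in\Lambda(z)$. They are simple, because $\Lambda(z)$ lies on one side of $\tau$. At $\kappa=0$, the exact order of $R_c\kappa^\iota$ is
\begin{equation}\label{order}
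\begin{cases}-1&\text{if }\tau\in-\N_0\text{ or }\tau\in z+\N_0,\\
\phantom{-}1&\text{if }\tau\in\N\text{ or }\tau\in z-\N,\\
\phantom{-}0&\text{otherwise}.\end{cases}
\end{equation}
(For $z$ in a strip, the factors $q-\psi(z-k)$ may add zeros, which do no harm.) Since $\psi(z-k)=O(1+v^2)$, the factor $R_c\kappa^\iota$ satisfies \eqref{near} and \eqref{far} with a power of $1+|v|$.

\emph{Step 2: conditions {\rm({\bf D})} and {\rm({\bf C})}.} For $j\ge1$,
\begin{equation}\label{dH1}
\partial_q^jH_1=\frac{(-1)^j(j-1)!}{2\pi i}\int_\cC\frac{G_z(s)}{(q-\psi(s))^j}\,\ud s.
\end{equation}
Under ({\bf D}) we have $|q-\psi(s)|^{-j}\le Ce^{\eps|\Im s|}$ on $\cC$, for every $\eps>0$. By \eqref{G}, the integral is $O(e^{2\eps|v|})$ when $\eps$ is small.

Suppose in addition that $|q|\ge C_1(1+|v|)^2$ with $C_1$ large. The points where $|q-\psi(s)|\ge|q|/2$ contribute $O((1+|v|)|q|^{-j})$. At the other points, $|\Im s|\ge c_1|q|^{1/2}\ge2|v|$ and $|G_z(s)|\le Ce^{-\pi|\Im s|}$, so they contribute $O(|q|^{-j})$. For all $q$ we conclude that
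\[
|\partial_q^jH_1|\le Ce^{3\eps|v|}(1+|q|)^{-j}.
\]
With \eqref{H0}, \eqref{factor} and \eqref{H1}, this proves i) under ({\bf D}). Under ({\bf C}), choose $\delta$ so small that $\Re\psi\le q_0-2\delta$ on $\cC$. Then $\Re(q-\psi(s))\ge\delta$ on $\Omega_\delta$. So \eqref{H1} holds on $\Omega_\delta$, and so does the last bound with $(1+|v|)^{2j+1}$ in place of $e^{3\eps|v|}$. This proves ii) under ({\bf C}).

\emph{Step 3: condition {\rm({\bf L})}.} Now $\psi$ has period $i\varpi$. In \eqref{M} we may integrate over one period, with the kernel $G_z^*(s)=\sum_{k\in\Z}G_z(s+ik\varpi)$. Repeat the construction of \eqref{factor} with $G_z^*$ and $\cC\cap\{|\Im s|\le\varpi/2\}$ in place of $G_z$ and $\cC$. On this shorter contour $\Re\psi\le q_0-2\delta$ for small $\delta$, so the new $H_0$ and $H_1$ are holomorphic on $\Omega_\delta$.

By \eqref{G}, $G_z^*=-2\pi iv/\varpi+O(1)$ on all the contours. The derivatives of $H_0$ and $H_1$ therefore satisfy the previous bounds, up to a factor $1+|v|$, and
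\[
H_0+H_1=iv\,\mathcal L(\kappa)+O\big(\log(2+|q|)\big).
\]
Here $\mathcal L$ is the continuation to $\Omega_\delta$ of $\varpi^{-1}\int_0^\varpi\log(q-\Psi(u))\,\ud u$. It remains to check that $|\Im\mathcal L|\le\pi/2$ on $\Omega_\delta$ for small $\delta$. The inequality is strict on the closure of $\Omega_0$, so by continuity only large $|q|$ matter. There $\mathcal L=\log(q-\bar\Psi)+O(|q|^{-2})$, where the mean $\bar\Psi$ of $\Psi$ is real and smaller than $q_0$. If $2\delta<q_0-\bar\Psi$, then $|\arg(q-\bar\Psi)|\le\pi/2-\delta/|q-\bar\Psi|$, and the claim follows.

\emph{Step 4: $z=n\in\N$.} For $z$ near $n$, formula \eqref{factor} holds with $\kappa^\iota$ replaced by $1$ if $\tau\notin\Z$. If $\tau\in\Z$ it is replaced by $\kappa/(\kappa+\zeta_z)$, where $w(\zeta_z)=\tau+z-n$. At $z=n$ we have $H_0=H_1=0$, and $R_c$ equals $P(q)=\prod_{k=1}^{n-1}(q-\psi(k))$. Differentiating $(z-n)M$ at $z=n$, we find that $M(q,n)$ is a constant multiple of
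\[
P(q)\Big[\mathrm{const}+\sum_{n\le k<\tau}\frac{\psi'(k)}{q-\psi(k)}-\sum_{\tau<k<n}\frac{\psi'(k)}{q-\psi(k)}-\frac{\sigma\mathbf 1_{\{\tau\in\Z\}}}{\sqrt2\,\kappa}+\partial_zH_0+\partial_zH_1\Big].
\]
The last two terms are the integrals $H_0$ and $H_1$ with the kernel $-\pi^2/\sin^2\pi s$, periodised under ({\bf L}). They obey the same bounds. The zeros of $P$ cancel the singularities that correspond to the integers $1,\dots,n-1$, and all the assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{moments} i)}
Let $a_\lambda(z)$ be the residue of $M$ at $\psi(\lambda)$. By \eqref{near}, $\kappa M$ has a Taylor expansion at $0$ in $\Omega_0$. We set
\begin{equation}\label{coeff}
c_n(z)=\frac1{(2n)!\,\Gamma(\frac12-n)}\,\partial_\kappa^{2n}\big[\kappa M(q_0+\kappa^2,z)\big]_{\kappa=0}.
\end{equation}
These numbers are $O(e^{\eps|v|})$. The function $\Gamma(\frac12-n)\kappa^{2n-1}$ is the Laplace transform of the finite part of $e^{q_0t}t_+^{-n-1/2}$. For $N\ge1$ consider
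\[
M_N=M-\sum_{\lambda\in\Lambda(z)}\frac{a_\lambda(z)}{q-\psi(\lambda)}-\sum_{n<N}c_n(z)\Gamma(\tfrac12-n)\kappa^{2n-1}.
\]
It is holomorphic and polynomially bounded for $\Re q>q_0$. By Taylor's formula, its first $N-1$ derivatives in $q$ are $O(e^{\eps|v|})$ near $q_0$.

Invert the Laplace transform on the line $\Re q=q_0+y$, and split the line smoothly into a neighbourhood of the real axis and the rest. On the first part integrate by parts $N-1$ times. On the second do so more than $\max(K,N)+1$ times, using \eqref{far}. Letting $y\downarrow0$, we see that the inverse transform of $M_N$ is $O(e^{\eps|v|}e^{q_0t}t^{1-N})$ for $t\ge2$. As $N$ is arbitrary, Proposition \ref{laplace} gives
\begin{equation}\label{mzD}
m_z(t)=\sum_{\lambda\in\Lambda(z)}a_\lambda(z)e^{t\psi(\lambda)}+e^{q_0t}\Big(\sum_{n<N}\frac{c_n(z)}{t^{n+1/2}}+O\big(e^{\eps|v|}t^{-N-1/2}\big)\Big).
\end{equation}

Assume now ({\bf C}) or ({\bf L}). Fix $j>K+1$ and $r_1>0$ with $4r_1^2<\delta$. Then $t^jm_z(t)$ is the absolutely convergent inversion integral of $(-\partial_q)^jM$. Move its contour past the poles, onto the two half-lines $\Re q=q_0-r_1^2$, $\Im q\ne0$, joined by a loop around $[q_0-r_1^2,q_0]$. On the loop, undo the $j$ integrations by parts and substitute $\kappa=ix$. The half-lines and the boundary terms are controlled by \eqref{far}, and for $t\ge2$ we obtain
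\begin{equation}\label{mzC}
m_z(t)=\sum_{\lambda\in\Lambda(z)}a_\lambda(z)e^{t\psi(\lambda)}+e^{q_0t}\Big(\int_{-r_1}^{r_1}e^{-tx^2}B(x,z)\,\ud x+O\big((1+|v|)^{K'}e^{-r_1^2t}\big)\Big).
\end{equation}
Here $\pi B(x,z)$ is the even part of $\kappa M$, evaluated at $\kappa=ix$. It is holomorphic for $|x|\le2r_1$. Both $B$ and $a_\lambda$ are $O((1+|v|)^{K'})$, and in an admissible strip they are holomorphic in $z$. By Lemma \ref{gauss} i) of the Appendix, the expansion is exponentially accurate.

The statement on $c_0$ is contained in Proposition \ref{bounds}. Formula \eqref{discrete} for $k=0$ follows from \eqref{reversal} by monotone convergence. For $k\ge1$, integrate the differential equation of Lemma \ref{finite} over $[t,t+1]$ and compare the coefficients of $e^{t\psi(p+k)}$. This gives
\[
\big(\psi(p)-\psi(p+k)\big)a_{p+k}(p)=p\,a_{p+k}(p+1),
\]
and \eqref{discrete} follows by induction.\qed

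\medskip
For later use, suppose that none of $\tau$, $p$ and $p-\tau$ is an integer. The residue theorem gives $H_0'(0)=-g(0)$, while the other factors in \eqref{factor} are smooth functions of $\kappa^2$. Hence
\begin{equation}\label{c1}
c_1(p)=\frac{M(q_0,p)\,G_p(\tau)}{\sigma\sqrt{2\pi}},\qquad M(q_0,p)\neq0,
\end{equation}
with $G_p^*$ in place of $G_p$ under ({\bf L}).

\subsection{Measurable functions}
For $\tau\ge0$ and $\tau<a<\theta^++1$, define a measure on $\R$ by
\[
\mu_t(\ud y)=e^{-q_0t}e^{-ay}\,\P(\log I_t\in\ud y)=\E^{(\tau)}\big[e^{-\tau\xi_t}I_t^{-a};\ \log I_t\in\ud y\big].
\]
We write $\|\cdot\|$ for the total variation norm. The next lemma needs no arithmetic condition.

\begin{lemma}\label{smooth}
There are $\gamma,\delta>0$ such that $\|\mu_t-\mu_t(\cdot-h)\|\le C(|h|^\gamma+e^{-\delta t})$ for all $h\in\R$ and $t\ge2$.
\end{lemma}

\begin{proof}
We work under $\P^{(\tau)}$. We first show that the law of $(\xi_1,I_1)$ dominates a product $\nu\otimes\mathrm{Leb}|_{[\beta,\beta']}$, with $\nu\ne0$ and $0<\beta<\beta'$.

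If $\Pi\neq0$, fix $\eps$ with $\Pi(|x|>\eps)>0$. Consider the event that $[0,1]$ contains exactly one jump of modulus larger than $\eps$. Condition on its size $\Delta$ and on the remaining process $\xi'$. The time $Y$ of the jump is uniform, and
\[
I_1=\int_0^Ye^{-\xi'_s}\ud s+e^{-\Delta}\int_Y^1e^{-\xi'_s}\ud s.
\]
If $\Pi=0$, write $\xi_s=\xi_s'+Y\sin\pi s$ on $[0,1]$, with $Y$ Gaussian and independent of $\xi'$, and condition on $\xi'$. In both cases the conditioning determines $\xi_1$. The density of $Y$ is bounded below on $[0,1]$, where $I_1$ is a Lipschitz and strictly monotone function of $Y$. So the conditional law of $I_1$ dominates a multiple of Lebesgue measure on some interval with rational end points. With positive probability this is a fixed interval and the multiple is bounded below. This proves the claim.

The pairs $(\xi_{k+1}-\xi_k,U_k)$, where $U_k=e^{\xi_k}(I_{k+1}-I_k)$, are i.i.d. Using extra randomness, mark the block $[k,k+1]$ with probability equal to the density of $\nu\otimes\mathrm{Leb}|_{[\beta,\beta']}$ with respect to their law. The index $T$ of the first marked block is geometric.

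On $\{T=k\}$ with $k\le t-2$, condition on the path outside $(k,k+1)$. Then $\xi_t$ is known, and $I_t=A+e^{-\xi_k}U_k$ with $A\ge0$ known and $U_k$ uniform on $[\beta,\beta']$. The conditional version of $\mu_t$ has a density $f$, equal to
\[
(\beta'-\beta)^{-1}e^{-\tau\xi_t+\xi_k}e^{(1-a)y}
\]
on an interval of length at most $\log(\beta'/\beta)$ containing $\log I_t$, and to zero elsewhere. Its integral is at most $Ce^{-\tau\xi_t}I_t^{-a}$, and its variation is at most $Ce^{-\tau\xi_t+\xi_k}I_t^{1-a}$. Interpolating, for $0<\gamma\le1$,
\[
\|f-f(\cdot-h)\|_1\le C|h|^\gamma e^{-\tau\xi_t}I_t^{\gamma-a}e^{\gamma\xi_k}.
\]

Put $V=(e^{\xi_t}(I_t-I_{t-1}))^{-\tau}$. It is independent of the path and the marks up to time $t-1$, and $\E^{(\tau)}[V]=e^{-q_0}\E[I_1^{-\tau}]<\infty$. For $b\ge\tau$ we have $e^{-\tau\xi_t}I_t^{-b}\le VI_1^{\tau-b}$. Hence, for $\gamma<a-\tau$,
\[
\|\mu_t-\mu_t(\cdot-h)\|\le C|h|^\gamma\,\E^{(\tau)}\big[I_1^{\tau+\gamma-a}e^{\gamma\xi_T}\big]+C\,\E^{(\tau)}\big[I_1^{\tau-a};\,T>t-2\big].
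\]
By Lemma \ref{finite} applied under $\P^{(\tau)}$, the variable $I_1^{\tau-a}$ has a moment of some order larger than one. By the Cauchy--Schwarz inequality,
\[
\E^{(\tau)}[e^{y\xi_T}]\le\sum_k\P^{(\tau)}(T=k)^{1/2}e^{k(\psi(\tau+2y)-q_0)/2},
\]
which is finite for small $y>0$. For small $\gamma$ the result follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}, {\rm i)} $\Rightarrow$ {\rm ii)}]
Suppose first that $a$ lies in the interior of an admissible strip. Let $\mathfrak g_h$ be the centred Gaussian law with variance $h^2$, where $0<h\le1$. For a function $f$ on the strip, put
\[
T_hf(y)=\frac1{2\pi}\int_\R e^{ivy-h^2v^2/2}f(a+iv)\,\ud v.
\]
Then $\mu_t*\mathfrak g_h$ has density $T_h[e^{-q_0t}m_\cdot(t)]$, and it is continuous in $t$ with values in $L^1$. If $f$ is holomorphic and $|f|\le(1+|v|)^{K'}$, moving the line of integration to either side gives $|T_hf(y)|\le Ch^{-K'-1}e^{-\eps|y|}$ for some $\eps>0$.

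Apply $T_h$ to \eqref{mzC}, in which $\Lambda(z)=\emptyset$. In the terminology of the Appendix, $t\mapsto\mu_t*\mathfrak g_h$ has a Gaussian representation in $L^1$ of size $Ch^{-K'-1}$. By Lemma \ref{smooth},
\[
\|\mu_t-\mu_t*\mathfrak g_h\|\le C(h^\gamma+e^{-\delta t}).
\]
Lemma \ref{gauss} iii) now shows that $\mu_t$ has a Gaussian representation with an $L^1$-valued amplitude. By Lemma \ref{gauss} i), this gives \eqref{TV}.

The $\nu_n$ do not depend on $a$, by uniqueness of asymptotic expansions on compact subsets of $(0,\infty)$. The remaining values of $a$ are covered by the inequality $x^{-a}\le x^{-a'}+x^{-a''}$ for $a'<a<a''$.

Comparison with \eqref{mzD} gives $\int x^{-z}\nu_n(x)\,\ud x=c_n(z)$ in admissible strips. In particular $\nu_0=0$ when $\tau>0$. Take $p$ slightly larger than $\tau$. If $\tau=0$, then $c_0(p)\neq0$ by \eqref{order}. If $\tau\in\N$, then $c_1(p)\ne0$ by \eqref{order}. If $\tau\notin\Z$, then $c_1(p)\neq0$ by \eqref{c1}, since the kernel there blows up as $p\downarrow\tau$. Finally, the first non-trivial $\nu_n$ is a limit of positive measures, so it is non-negative.
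\end{proof}

\begin{proof}[Proof of Theorem \ref{regimes}]
The powers $x^{-p_i}$ are covered by Theorem \ref{moments} i). It is therefore enough to expand $\cE_{F_0}$, with $\Lambda=\Z\cap(\tau,0]$ and with $c_0=0$ unless $\tau\in-\N_0$. Under ({\bf H1}) with $\tau\ge0$, this is Theorem \ref{law}.

In the other cases, take an integer $k>b-a$ and write $F_0=F_1+F_2$ with $F_1=F_0/(1+x^k)$. The Mellin transform $\widetilde F_j(z)=\int_0^\infty F_j(x)x^{z-1}\ud x$ converges for $b<\Re z<a+k$ if $j=1$, and for $b-k<\Re z<a$ if $j=2$. Each of these regions contains an admissible strip. On a line in that strip,
\[
\cE_{F_j}(t)=\frac1{2\pi i}\int\widetilde F_j(z)\,m_z(t)\,\ud z.
\]
Under ({\bf H2}), rotating the ray of integration shows that $\widetilde F_j$ decays exponentially in $v$, and we integrate \eqref{mzD} with $\eps$ small. Under ({\bf H1}), $\widetilde F_j$ decays faster than any power, and we integrate \eqref{mzC}.

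When $\tau<0$ we have $a_0=\lim_{t\to\infty}\cE_F(t)$. This limit is $\cE_F(\infty)$ by dominated convergence. Indeed, \eqref{mzD} shows that $\E[I_\infty^{-a'}]<\infty$ for $\tau<a'<0$.
\end{proof}

\subsection{Necessity of the arithmetic conditions}
If ({\bf C}) fails then $\rho=0$, and we assume this from now on.

\begin{proof}[Proof of Theorem \ref{moments} {\rm ii)}]
Suppose that $m_p$ satisfies \eqref{expansion} and that neither ({\bf D}) nor ({\bf L}) holds. We use \eqref{factor} with $z=p$.

\emph{Step 1: regularity of $H_1$.} Take a thin strip $\Sigma=\{q_0<\Re q<q_0+\delta\}$. We choose it so that its closure contains no point $\psi(\lambda)$, $\lambda\in\Lambda$, and no zero or pole of $R_c$ other than $q_0$. Call a holomorphic function on $\Sigma$ \emph{tame} if it and each of its derivatives in $\kappa$ are polynomially bounded.

Subtract from $S_p$ the exponentials in \eqref{expansion} and the finite parts of $c_ne^{q_0t}t_+^{-n-1/2}$ for $n<N$. What remains is the sum of a compactly supported distribution and a function on $[1,\infty)$ which is $O(e^{q_0t}t^{-N-1/2})$. Its Laplace transform has $N-1$ polynomially bounded derivatives on $\Sigma$. As $N$ is arbitrary, $\kappa M$ is tame.

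By \eqref{H0} and \eqref{factor}, $\kappa^ke^{H_1}$ is then tame for some $k\in\N_0$. By \eqref{H1}, $e^{H_1}$ is bounded near $\kappa=0$, so it is tame by Taylor's formula. By \eqref{H1} again, $e^{-H_1}$ is polynomially bounded, so $H_1$ is tame. Expanding it at $\kappa=0$, we get for each $j\ge1$
\begin{equation}\label{tame}
\partial_q^jH_1(q)=\sum_{k=0}^{j-1}e_{j,k}\,(q-q_0)^{k+1/2-j}+O\big((1+|q|)^{K_j}\big),\qquad q\in\Sigma.
\end{equation}
We show that this is incompatible with \eqref{dH1}.

\emph{Step 2: $D$ has a positive zero.} Then $\Psi(u+\varpi)=\Psi(u)+i\omega$ with $\omega\ne0$. Take $q=q_0+i\omega+y$ and $j=1$ in \eqref{dH1}, and let $y\downarrow0$. Outside a neighbourhood of $s=\tau+i\varpi$ the denominator stays away from zero. That neighbourhood contributes a term equivalent to a non-zero multiple of $G_p(\tau+i\varpi)y^{-1/2}$. Since $G_p$ does not vanish, this contradicts \eqref{tame}. From now on $D(u)>0$ for $u\ne0$.

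\emph{Step 3: choice of frequencies.} There are $\eps>0$ and $u_n'\to\infty$ with $D(u_n')\le e^{-2\eps u_n'}$. Let $u_n$ minimise $e^{\eps u}D(u)$ on $[1,u_n'+1]$, and write $\Psi(u_n)=q_0-d_n+i\omega_n$. The minimum tends to $0$, so $u_n\to\infty$. By subadditivity $D(u_n'+1)\to D(1)>0$, so $u_n$ is an interior point. Hence, for large $n$,
\begin{equation}\label{record}
0<d_n\le e^{-\eps u_n},\qquad D'(u_n)=-\eps d_n,\qquad D(u)\ge d_ne^{\eps(u_n-u)}\ \text{ on }[1,u_n].
\end{equation}
Passing to a subsequence, we may assume that $\omega_n/d_n\to\Theta\in[-\infty,\infty]$, and that $\omega_n$ either tends to $0$ or stays away from $0$.

By the Cauchy--Schwarz inequality, $\int x^2|e^{iu_nx}-1|\,\Pi_\tau(\ud x)=O(d_n^{1/2})$. Thus $\Psi''(u_n)\to-\sigma^2$. Since $\psi'(\tau)=0$, the same inequality gives
\[
|\Im\Psi'(u_n)|=\Big|\int x(\cos u_nx-1)\,\Pi_\tau(\ud x)\Big|=O(d_n^{3/4}).
\]
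Also $\Re\Psi'(u_n)=\eps d_n$, and $\Psi'''$ is bounded. Fix $A>0$ and put $q_n=q_0+i\omega_n+Ad_n$. Taylor's formula yields, for each $y\in\R$,
\begin{equation}\label{scaling}
d_n^{-1}\big(q_n-\Psi(u_n+y\sqrt{d_n})\big)\longrightarrow A+1+\sigma^2y^2/2.
\end{equation}
For $|y|\sqrt{d_n}\le1$, subadditivity shows that the real part of the left-hand side is at least $A+(c_1|y|-1)_+^2$, for some $c_1>0$.

\emph{Step 4: evaluation of \eqref{dH1}.} Fix $j$ with $\eps(j-\frac12)\ge2\pi+1$, and set $\mathcal N_n=e^{-2\pi u_n}d_n^{1/2-j}$. By \eqref{record}, $\mathcal N_n\ge e^{u_n}$. As $u\to+\infty$,
\[
G_p(\tau+iu)\sim4\pi\sin(\pi p)\,e^{i\vartheta}e^{-2\pi u},\qquad\vartheta=\pi(2\tau-p),
\]
and $G_p(\tau-iu)$ is the complex conjugate. Our assumptions on $p$ say that $\sin\pi p\ne0$ and $\cos\vartheta\neq0$.

Take $q=q_n$ in \eqref{dH1}, write $u=\Im s$ and let $l_0>1$.
\begin{itemize}
\item On the parts $|u|\le1$ and $1\le\big||u|-u_n\big|\le l_0$ of $\cC$, the denominator stays away from zero for large $n$, by subadditivity. They contribute $O(1)$.
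\item By Lemma \ref{lemD}, the part $|u|\ge u_n+l_0$ contributes $O(e^{-2\pi l_0}\mathcal N_n)$.
\item Consider a unit interval of $1\le|u|\le u_n-l_0$ at distance $l$ from $\pm u_n$. By Lemma \ref{lemD} and \eqref{record}, it contributes at most $Ce^{-2\pi(u_n-l)}(d_ne^{\eps l})^{1/2-j}\le Ce^{-l}\mathcal N_n$.
\end{itemize}
Letting $n\to\infty$ and then $l_0\to\infty$, we see that only the two intervals $|u\mp u_n|\le1$ matter. There we use \eqref{scaling}, its complex conjugate and dominated convergence. For a constant $C_*\ne0$ independent of $A$, we obtain
\begin{equation}\label{limit}
\frac{\partial_q^jH_1(q_n)}{\mathcal N_n}\longrightarrow C_*\Big[e^{i\vartheta}(A+1)^{1/2-j}+e^{-i\vartheta}(A+1+2i\Theta)^{1/2-j}\Big],
\end{equation}
where the second term is absent if $\Theta$ is infinite. As an analytic function of $A$, this limit is unbounded near $A=-1$. When $\Theta=0$ this uses $\cos\vartheta\neq0$.

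\emph{Step 5: contradiction.} Divide \eqref{tame} at $q_n$ by $\mathcal N_n$. Since $q_n=O(u_n^2)$, the error term tends to $0$. So does the sum, if all its coefficients vanish or if $\omega_n$ stays away from $0$. Otherwise the quotient is equivalent to $b_n(A+i\omega_n/d_n)^{k+1/2-j}$, up to a term tending to $0$, where $k$ is fixed and $b_n$ does not depend on $A$. In all cases the limit, as a function of $A>0$, is either a constant or a multiple of $(A+i\Theta)^{k+1/2-j}$ with $\Theta$ finite. Such a function is regular at $A=-1$, which contradicts \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}, {\rm ii)} $\Rightarrow$ {\rm i)}]
Use \eqref{TV} for two values of $a$ on either side of $\tau+1$. It gives an exponentially accurate expansion of $m_z$, uniformly for $z$ in a strip around $\Re z=\tau+1$. Apply Lemma \ref{gauss} i) and ii) in the space of bounded holomorphic functions on this strip. We find that $\kappa\int_2^\infty e^{-qt}m_z(t)\,\ud t$ extends holomorphically in $(\kappa,z)$ to $\kappa\in\Omega_\delta$, for some $\delta>0$. By Proposition \ref{laplace}, $M$ differs from this integral by an entire function of $q$. So $\kappa M(q_0+\kappa^2,z)$ extends in the same way, for $z\notin\N$.

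Suppose that neither ({\bf C}) nor ({\bf L}) holds. Choose $u_n\to\infty$ with $D(u_n)\to0$, taking $u_n=n\varpi$ if $D$ has a positive zero. Let $\omega_n=\Im\Psi(u_n)$. We have
\[
\psi(s+iu_n)-\psi(s)=i\omega_n-D(u_n)+\int(e^{iu_nx}-1)(e^{(s-\tau)x}-1)\,\Pi_\tau(\ud x).
\]
By the Cauchy--Schwarz inequality, $\psi(s+iu_n)-i\omega_n\to\psi(s)$ uniformly near $\tau$. Let $U_n$ be the disc with centre $\tau+iu_n$ and a small fixed radius $\eps$. For large $n$ along a subsequence, we construct a connected Riemann surface
\[
\mathcal S\subset\{(s,\kappa)\in U_n\times\Omega_\delta:\ \kappa^2=\psi(s)-q_0\}
\]
which contains all the points of this set with $\kappa\in\Omega_0$.

If $\omega_n$ stays away from $0$ and $\eps$ is small, then $\psi-q_0$ is not real on $U_n$ and has real part larger than $-\delta$. We take for $\mathcal S$ the graph of its principal square root.

Otherwise we may assume that $\omega_n\to0$, and then $D$ has no positive zero. For small $\eps$ we have $|\psi-q_0|<\delta$ on $U_n$, and we take for $\mathcal S$ the whole double cover. By Rouch\'e's theorem, $\psi-q_0$ has two zeros in $U_n$, at distance $o(1)$ from the centre. A double zero at $\tau+x+iy$ would give
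\[
-D(y)=\Re\psi(\tau+iy)-q_0=(\sigma^2/2+o(1))x^2\ge0,
\]
which is impossible. So the zeros are simple and $\mathcal S$ is connected.

The function $f(s,\kappa)=\kappa M(q_0+\kappa^2,s+1)$ is holomorphic on $\mathcal S$. Near the two points $s=\tau\pm\eps/2+iu_n$ we have $\Re\psi(s)>q_0$. There we can take $\kappa\in\Omega_0$ and compute $f$ from \eqref{M}, with $c$ slightly larger than $\tau$. Near the point on the right, $R_c(q,s+1)$ contains the factor $q-\psi(s)$, so $f$ vanishes on an open set. Near the point on the left, $R_c(q,s+1)=\prod_{1\le k<c}(q-\psi(k))$, so $f$ does not vanish identically. This contradicts the connectedness of $\mathcal S$.
\end{proof}

\section{Appendix}

The formula in the next theorem is \cite[Theorem 2.4]{PS}. The growth estimate follows from the Stirling representation in \cite[Theorem 2.9]{BS}.

\begin{theorem}[Patie and Savov]\label{PS}
Let $q>0$, and let $q-\psi(s)=\phi_+(-s)\phi_-(s)$, $s\in i\R$, be the Wiener--Hopf factorisation, where $\phi_\pm$ are Bernstein functions with $\phi_\pm(0)>0$. Let $W_\pm$ be their Bernstein-gamma functions. These are holomorphic and zero-free on $\Re s>0$, positive on $(0,\infty)$, and satisfy $W_\pm(1)=1$ and $W_\pm(s+1)=\phi_\pm(s)W_\pm(s)$. Then
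\[
\int_0^\infty e^{-qt}\,\E[I_t^{-z}]\,\ud t=\frac{\Gamma(1-z)\,W_-(z)}{\phi_+(0)\,W_+(1-z)},\qquad0<\Re z<1.
\]
Moreover, $\log W_\pm$ has polynomial growth in closed vertical strips of $\Re s>0$.
\end{theorem}

Let $\mathcal X$ be a complex Banach space. A function $f:[2,\infty)\to\mathcal X$ has a \emph{Gaussian representation} of size $S$, with parameters $r,\delta>0$, if
\[
\Big\|f(t)-\int_{-r}^re^{-tx^2}B(x)\,\ud x\Big\|\le Se^{-\delta t},\qquad t\ge2,
\]
for an even holomorphic function $B$ on $|x|\le2r$ with $\|B\|\le S$. We call $B$ the amplitude. Part i) below is a standard form of Watson's lemma.

\begin{lemma}\label{gauss}
\begin{enumerate}
\item[i)] The function $f$ has a Gaussian representation if and only if there are $c_n\in\mathcal X$ and $C$ such that
\[
\Big\|f(t)-\sum_{n<N}c_nt^{-n-1/2}\Big\|\le C^{N+1}N!\,t^{-N-1/2},\qquad N\ge0,\ t\ge2.
\]
In this case $B(x)=\sum_nc_nx^{2n}/\Gamma(n+\frac12)$.
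\item[ii)] Let $f$ be continuous with such a representation, and let $T\ge2$. Then $\kappa\int_T^\infty e^{-\kappa^2t}f(t)\,\ud t$ extends holomorphically to $\Omega_{\delta'}$, where $\delta'=\min(\delta,r^2)/2$. On the disc $|\kappa|^2<\delta'$ its even part is $\pi B(i\kappa)$, and its norm is at most $CSe^{CT}$, with $C$ depending only on $r$ and $\delta$.
\item[iii)] For $0<h\le1$, let $f_h$ be continuous functions with Gaussian representations of size $Ch^{-K}$ and fixed parameters. Suppose that $\|f(t)-f_h(t)\|\le C(h^\gamma+e^{-\delta t})$ for some $\gamma,\delta>0$. Then $f$ has a Gaussian representation, whose amplitude is a limit of the amplitudes $B_h$ of the $f_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Write $B=\sum b_nx^{2n}$, so that $\|b_n\|\le S(2r)^{-2n}$. On $[-r,r]$ the remainder after $N$ terms is at most $2S(|x|/2r)^{2N}$. For $n<N$,
\[
\int_{|x|>r}x^{2n}e^{-tx^2}\ud x\le r^{2n-2N}\,\Gamma(N+\tfrac12)\,t^{-N-1/2}.
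\]
Also $e^{-\delta t}\le C^{N+1}N!\,t^{-N-1/2}$. The stated bound follows, with $c_n=\Gamma(n+\frac12)b_n$.

Conversely, the bound implies $\|c_n\|\le C^{n+1}n!$, so the series for $B$ converges near $0$. By the first part, the difference between $f$ and the Gaussian integral of $B$ is at most $C^{N+1}N!\,t^{-N-1/2}$ for every $N$, with a new $C$. Take $N=\lfloor t/C\rfloor$.

ii) The Laplace transform of the error term is holomorphic in $\kappa^2$ for $\Re\kappa^2>-\delta$. That of the main term is
\[
\int_{-r}^r\frac{e^{-T(\kappa^2+x^2)}}{\kappa^2+x^2}\,B(x)\,\ud x,
\]
which is holomorphic for $\Re\kappa>0$. If moreover $|\kappa|<r$, deform the segment into the upper semicircle. The pole at $x=i\kappa$ gives $\pi B(i\kappa)/\kappa$, and the integral over the semicircle is holomorphic in $\kappa^2$ on the whole disc. The assertions follow.

iii) We may use the same $\delta$ in all the hypotheses. Let $T=2+\log(1/h)$ and
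\[
\Phi(\kappa)=\kappa^2\int_T^\infty e^{-\kappa^2t}\big(f_h(t)-f_{h/2}(t)\big)\,\ud t.
\]
By ii), $\Phi$ is holomorphic on a fixed disc, where $\|\Phi\|\le Ch^{-K'}$. On the positive radius of this disc, $\|\Phi\|\le Ch^{\gamma'}$ with $\gamma'=\min(\gamma,\delta)$.

In the disc slit along that radius, the harmonic measure of the slit seen from $\kappa$ tends to $1$ as $\kappa\to0$. Apply the two-constants theorem \cite[Section 4.3]{Ra} to the subharmonic function $\log\|\Phi\|$. It gives $\|\Phi\|\le Ch^{\gamma'/2}$ on a smaller disc $|\kappa|\le2r'$, which does not depend on $h$.

The odd part of $\Phi$ is $\pi\kappa(B_h-B_{h/2})(i\kappa)$. By the maximum principle, $\|B_h-B_{h/2}\|\le Ch^{\gamma'/2}$ on the smaller disc. So, along $h=2^{-k}$, the amplitudes converge to a limit $B$ with $\|B_h-B\|\le Ch^{\gamma'/2}$. For these $h$,
\[
\Big\|f(t)-\int_{-r'}^{r'}e^{-tx^2}B(x)\,\ud x\Big\|\le C\Big(h^{\gamma'/2}+h^{-K}\big(e^{-\delta t}+e^{-r'^2t}\big)\Big).
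\]
It remains to choose $h$ comparable to $e^{-\eps t}$, with $\eps$ small.
\end{proof}

\end{document}
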